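\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title{A Neumaier theorem for graphs with three distance eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a connected graph with exactly three distinct distance eigenvalues. We show that, with finitely many exceptions, $\Gamma$ is complete bipartite or strongly regular if its smallest distance eigenvalue is bounded, or if it is transmission-regular and its middle distance eigenvalue is bounded and nonzero. Nothing is assumed about the diameter.
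\end{abstract}

\maketitle

\section{Introduction}
Definitions are collected in Section \ref{sec2}. Let $\Gamma$ be a connected graph with exactly three distinct distance eigenvalues $\delta_0>\delta_1>\delta_2$. The regular graphs of diameter two with this property are the strongly regular graphs. A theorem of Sims and Neumaier \cite{N} classifies these, up to finitely many exceptions, once one of the two smaller eigenvalues is bounded. We extend that classification to graphs of arbitrary diameter. Our main result, Theorem \ref{main}, says that for every $b$ the following hold with finitely many exceptions.
\begin{itemize}
\item[(1)] If $\delta_2\geq-b$, then $\Gamma$ is complete bipartite, regular complete multipartite, or the complement of a Steiner graph or of a Latin square graph.
\item[(2)] If $\Gamma$ is transmission-regular, $\delta_1\leq b$ and $\delta_1\neq0$, then $\Gamma$ is regular complete multipartite, a Steiner graph or a Latin square graph.
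\end{itemize}

The condition $\delta_1\neq0$ cannot be dropped: hypercubes, Hamming graphs, Johnson graphs and halved cubes all have $\delta_1=0$. So, among transmission-regular graphs, zero is the only middle eigenvalue that allows unbounded diameter, and even the only one that allows infinitely many graphs of diameter at least three. The exceptions cannot be dropped either. The incidence graph of a symmetric $2$-$(4u^2,2u^2+u,u^2+u)$ design has diameter three and distance eigenvalues $16u^2-2u-2$, $2u-2$ and $-2u-2$ (cf. \cite{AAKS}).

Koolen, Hayat and Iqbal \cite{KHI} developed the basic theory of graphs with three distance eigenvalues in order to prove that hypercubes are determined by their distance spectra. They asked for the graphs with $\delta_1=0$ and for those with $\delta_2=-3$. For distance-regular graphs the first question is answered in \cite{AA}, using \cite{KS}. Hayat \& Khan \cite{HK} recently found an infinite family of non-regular examples. Zhang \& Lin \cite{ZL} answered the second question for graphs without triangles and quadrangles. O \cite{O} answered it for transmission-regular graphs and for graphs with $\delta_1=0$. Statement (1) answers it up to a finite list, with no side condition and for every value of $\delta_2$. For the adjacency matrix, classifications without a regularity assumption were given by Van Dam \cite{vD} for smallest eigenvalue $-2$, and by Cheng, Greaves \& Koolen \cite{CGK} for second largest eigenvalue at most $1$.

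Section \ref{sec2} lists the tools that we use. One of them is a recent theorem of Beke et al. \cite{BGHJN} on integral matrices of bounded factorization norm. In Section \ref{sec3} we prove two bounds on the order of a graph that do not involve the diameter; the first of them shows why the eigenvalue $0$ is special. Section \ref{sec4} treats bounded $\delta_2$. Section \ref{sec5} treats bounded $\delta_1$ and concludes with the main theorem. Some questions are left for Section \ref{sec6}.

\section{Preliminaries}\label{sec2}
Graphs are finite, simple and connected. We write $V$ for the vertex set, $n=|V|$, and $\D=(d(x,y))_{x,y\in V}$ for the \emph{distance matrix}. Its eigenvalues are the \emph{distance eigenvalues}. The largest one, $\delta_0$, is simple and has a positive eigenvector. The graph is \emph{transmission-regular} if $\D$ has constant row sums. As usual, $I$ is the identity matrix, $J$ and $\mathbf j$ are the all-ones matrix and vector, and $e_x$ is the unit vector of a vertex $x$.

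\begin{lemma}[{\cite[Section 3]{KHI}, \cite{LHWS}}]\label{basic}
Let $\Gamma$ have exactly three distinct distance eigenvalues $\delta_0>\delta_1>\delta_2$. Then $\delta_1\geq1-\sqrt3>-1$, the diameter is at most $-\delta_2$, and $\delta_2\leq-2$. If $\delta_2=-2$, then $\Gamma$ is complete multipartite.
\end{lemma}

\begin{lemma}\label{easy}
Let $\Gamma$ have exactly three distinct distance eigenvalues. If $\Gamma$ is regular of diameter two, then it is strongly regular. If $\delta_2=-2$, then $\Gamma$ is complete bipartite or regular complete multipartite.
\end{lemma}
\begin{proof}
In the first case the adjacency matrix $2J-2I-\D$ has two eigenvalues on $\mathbf j^\perp$. In the second case let $a_1,a_2,\ldots$ be the sizes of the parts, and suppose that they take $p$ distinct values. The nonzero eigenvalues of $\D+2I$ are the eigenvalues of $\operatorname{diag}(a_i)+(\sqrt{a_ia_j})$. This rank one perturbation has $p$ distinct eigenvalues different from all $a_i$, and every repeated size is an eigenvalue too. So $p=1$, or there are only two parts.
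\end{proof}

A \emph{Steiner graph} is the block intersection graph of a Steiner $2$-design, and a \emph{Latin square graph} is the block intersection graph of a transversal design of index one.

\begin{theorem}[Sims, Neumaier \cite{N}]\label{neumaier}
For every $b$, all but finitely many connected non-complete strongly regular graphs with smallest adjacency eigenvalue at least $-b$ are complete multipartite graphs, Steiner graphs or Latin square graphs.
\end{theorem}

A $(0,1)$-matrix $B$ is \emph{blocky} if there are maps $\alpha,\beta$ into a set of labels such that $B_{xz}=1$ exactly when $\alpha(x)=\beta(z)$.

\begin{theorem}[{Beke, Goh, Hatami, Jaffe \& Naylor \cite[Section 3]{BGHJN}}]\label{blocky}
For every $C$ there is a $C'$ with the following property. If an integral matrix has entries $\langle u_x,v_z\rangle$, where all vectors $u_x,v_z$ have length at most $C$, then it is a signed sum of at most $C'$ blocky matrices.
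\end{theorem}

The \emph{agreement set} of two words of length $T$, not necessarily distinct, is the set of positions in $[T]=\{1,\ldots,T\}$ where they are equal. A set of words is a \emph{sunflower with kernel} $A$ if any two distinct words in it have agreement set $A$. We need F\"uredi's lemma in the following form, and we include its short proof.

\begin{lemma}[F\"uredi \cite{F}]\label{furedi}
For $L>T$ there is a $c>0$ such that every finite nonempty set $\F$ of words of length $T$ has a subset $\F'$, with $|\F'|\geq c|\F|$, that has the following properties. The family $\A$ of agreement sets of $\F'$ is closed under intersection. For all $w\in\F'$ and $A\in\A\setminus\{[T]\}$, the set $\F'$ contains a sunflower with kernel $A$ consisting of $L$ words that equal $w$ on $A$.
\end{lemma}
\begin{proof}
Let $\A$ be the family of agreement sets of $\F$. An $A$-class consists of all current words with a given restriction to $A$. As long as possible, delete an $A$-class, with $A\in\A\setminus\{[T]\}$, that contains no sunflower of size $L$ with kernel $A$. If half of the words survive, they form $\F'$.

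Otherwise, for some $A$, the deleted $A$-classes contain at least $2^{-T-1}|\F|$ words. Every word of such a class agrees outside $A$ with a word of a fixed maximal sunflower in it. So a fraction $1/(LT)$ of the class share a symbol at some position outside $A$. Keep only these words from each deleted $A$-class, and start again. Now $A$ is no longer an agreement set, so we restart at most $2^T$ times.

Finally, let $A,B\in\A$ and $w\in\F'$. As $L>T$, there is a $w'\in\F'$ that agrees with $w$ exactly on $A$, and a $w''\in\F'$ that equals $w$ on $B$ and differs from $w'$ everywhere outside $B$. Then $w'$ and $w''$ have agreement set $A\cap B$.
\end{proof}

\begin{lemma}[Ruzsa \& Szemer\'edi \cite{RS}]\label{removal}
For every $\xi>0$ there is a $\xi'>0$ such that a (possibly disconnected) graph on at most $v$ vertices with at least $\xi v^2$ edge-disjoint triangles has at least $\xi'v^3$ triangles.
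\end{lemma}

\section{Bounds on multiplicities of distance eigenvalues}\label{sec3}
The first bound is an analogue of the bound of Bell \& Rowlinson \cite{BR} for adjacency eigenvalues. Applied to the rows of $\D$, the usual polynomial method gives a bound whose degree grows with the diameter. We apply it to differences of adjacent rows.

\begin{proposition}\label{cubic}
If $\theta\notin\{0,-1,-2\}$ and $\D-\theta I$ has rank $t$, then $n\leq\binom{t+2}{3}+t+1$.
\end{proposition}
\begin{proof}
For an edge $xy$, put $g=(\D-\theta I)(e_x-e_y)$. Then $g_y=-g_x=\theta+1$, and all other entries of $g$ lie in $\{0,\pm1\}$. So the entrywise cube $g^3$ satisfies
\[
g^3-g=\theta(\theta+1)(\theta+2)(e_y-e_x).
\]
By connectivity these vectors span $\mathbf j^\perp$. The vectors $g$ lie in a space of dimension $t$, so their cubes lie in a space of dimension at most $\binom{t+2}3$.
\end{proof}

For $\theta=0$ there is no polynomial bound, since the distance matrix of the $d$-cube has rank $d+1$, with $d$ negative eigenvalues. Dratman et al. \cite{DGMP} showed that $n$ is bounded in terms of the rank of $\D$. A packing argument, suggested by that of Danzer \& Gr\"unbaum \cite{DG}, shows that the negative eigenvalues alone give an exponential bound.

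\begin{proposition}\label{inertia}
If $\D$ has exactly $k$ negative eigenvalues, counted with multiplicity, then $n\leq3^k$.
\end{proposition}
\begin{proof}
Let $n\geq2$. Take distinct sequences $(x_i),(y_i)\in V^t$, and put $f_i=e_{x_i}-e_{y_i}$, $d_i=d(x_i,y_i)$ and $u=\sum_{i=1}^t3^{-i}f_i$. We have $f_i^\top\D f_i=-2d_i$, and $|f_i^\top\D f_j|\leq2d_i$ by the triangle inequality. Hence
\[
-u^\top\D u\geq2\sum_{i=1}^t9^{-i}d_i\Big(1-2\sum_{h=1}^{t-i}3^{-h}\Big)=2\sum_{i=1}^t3^{-i-t}d_i\geq2\cdot9^{-t}.
\]
Project the $n^t$ vectors $\sum_i3^{-i}e_{x_i}$ orthogonally onto the sum of the negative eigenspaces. The images lie in a $k$-dimensional unit ball and have mutual distances at least $c3^{-t}$, where $c>0$ does not depend on $t$. Comparing volumes gives $n^t\leq(1+2\cdot3^t/c)^k$. Now let $t\to\infty$.
\end{proof}

\section{Graphs with Three Distance Eigenvalues}\label{sec4}
From now on, all graphs under study have exactly three distinct distance eigenvalues. We write
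\[
r=\delta_1,\qquad s=-\delta_2,\qquad N=r+s,
\]
so that $N>1$ by Lemma \ref{basic}. Let $m_i$ be the multiplicity of $\delta_i$, and let $E_i$ be the orthogonal projection onto its eigenspace.

We prove finiteness by studying a sequence of graphs with $n\to\infty$, and we pass to subsequences without comment. The symbols $O$, $\Omega$, $\Theta$ and $o$ refer to this sequence, and all estimates are uniform in the vertices involved. ``Almost all'' means all but $o(n)$. As in Hoffman's work on the least eigenvalue \cite{H}, we often average the vectors of a Gram representation over a large set.

\begin{lemma}\label{avg}
Let $P=(\langle p_x,p_y\rangle)$ have bounded diagonal. Let $x$ be a vertex and $Y$ a set of vertices such that $|P_{xy}|\geq1-o(1)$ for all $y\in Y$, and $P_{yy'}\leq o(1)$ for all distinct $y,y'\in Y$. Then $|Y|=O(1)$.
\end{lemma}
\begin{proof}
We may assume that the $P_{xy}$ all have the same sign. If $|Y|\to\infty$, then the average $u$ of the $p_y$ has $|u|=o(1)$, although $|\langle p_x,u\rangle|\geq1-o(1)$.
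\end{proof}

\begin{proposition}\label{smallest}
For every $b$, all but finitely many graphs with exactly three distinct distance eigenvalues and $\delta_2\geq-b$ are complete bipartite or strongly regular.
\end{proposition}
\begin{proof}
Take a sequence of counterexamples. By Lemmas \ref{basic} and \ref{easy}, the diameter is bounded and $s>2$. In particular, $-1$ and $-2$ are not distance eigenvalues. Proposition \ref{cubic} gives $m_1\to\infty$. Also $m_2\to\infty$, by Proposition \ref{cubic} if $r\neq0$ and by Proposition \ref{inertia} if $r=0$. So $\delta_0$ is the only simple eigenvalue, and hence it is an integer. Write
\[
M=\D+sI=\gamma\gamma^\top+P,\qquad P=NE_1,
\]
where $\gamma$ is the positive eigenvector with $|\gamma|^2=\delta_0+s$. Then $\gamma_x^2+P_{xx}=s$. Taking traces, $\eta:=N/n\leq s/m_1=o(1)$. From $P^2=NP$ we get
\begin{equation}\label{row}
\sum_zP_{xz}^2=O(N)\qquad(x\in V).
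\end{equation}

\emph{Step 1: rounding.} By \eqref{row}, for each $x$ we have $\gamma_x\gamma_z=d(x,z)+o(1)$ for almost all $z$. In particular $\gamma_x=\Theta(1)$. We claim that almost all $\gamma_z$ are equal up to $o(1)$. If $\gamma_x-\gamma_y=o(1)$ on all edges, this follows from the bounded diameter. Otherwise some edge has $\gamma_x-\gamma_y=\Omega(1)$. For almost all $z$ we then have $(\gamma_x-\gamma_y)\gamma_z=d(x,z)-d(y,z)+o(1)$, and this can only be $1+o(1)$. The claim follows.

So there is a positive integer $k$ with $\gamma_z^2=k+o(1)$ for almost all $z$. Every vertex $x$ now has a \emph{level}, a positive integer $\ell(x)$ with $\sqrt k\,\gamma_x=\ell(x)+o(1)$. Levels of adjacent vertices differ by at most one. Let $T$ be the set of vertices of level $k$, and let $\bar T=V\setminus T$. By \eqref{row}, each $x$ has $d(x,z)=\ell(x)$ for all but $O(N)$ vertices $z\in T$.

If $\bar T\neq\emptyset$, there is an edge $xy$ with $\ell(x)=\ell(y)+1$. For $z\in\bar T\setminus\{x,y\}$, the number
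\[
P_{xz}-P_{yz}=d(x,z)-d(y,z)-\ell(z)/k+o(1)
\]
is at least $1/k-o(1)$ in absolute value. Thus $|\bar T|=O(N)$.

The equation $M\gamma=|\gamma|^2\gamma$ now gives $\gamma_x=c\,\ell(x)+O(\eta)$, where $c=\mathbf j^\top\gamma/|\gamma|^2$. Substituting this into the definition of $c$ gives $c^2k=1+O(\eta)$. Define
\[
Z_{xz}=M_{xz}-\ell(x)\ell(z)/k.
\]
The entries of $Z$ are bounded, each row has $O(N)$ nonzero entries, and $Z-P$ has entries $O(\eta)$. Hence $Z^2-P^2$ has entries $O(N\eta+n\eta^2)=o(N)$, and so
\begin{equation}\label{square}
(Z^2)_{xz}=NZ_{xz}+o(N)\qquad(x,z\in V).
\end{equation}

\emph{Step 2: $k\leq2$.} Suppose that $k\geq2$ and $\ell(x)\geq2$. Distinct neighbours $y,y'\in T$ of $x$ have $Z_{xy}\leq-1$ and $Z_{yy'}\leq0$. By Lemma \ref{avg}, $x$ has $O(1)$ neighbours in $T$. If all levels were at least $2$, then following shortest paths from $\bar T$ (or from one vertex, if $\bar T=\emptyset$) would give $n=O(N)$, which is false.

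So some vertex has level $1$. Let $U$ be the set of its neighbours in $T$; then $|V\setminus U|=O(N)$. Distances within $U$ are at most $2$, so $k\leq2$. The off-diagonal entries of $Z$ on $U$ lie in $\{0,1\}$ if $k=1$, and in $\{0,-1\}$ if $k=2$.

\emph{Step 3: $N\to\infty$.} Suppose that $N=O(1)$. Call distinct vertices $x,y$ related if $Z_{xy}\neq0$. Call $x$ clean if $x$ and all vertices reached from it in at most two steps of this relation lie in $U$. All but $O(1)$ vertices are clean.

Suppose that a clean vertex $x$ is related to some $y$, and let $z\neq x,y$. If $Z_{xz}=0\neq Z_{yz}$, then $(Z^2)_{xz}\geq1$, contrary to \eqref{square}. The same holds with $x$ and $y$ exchanged. Thus $Z_{xz}=Z_{yz}$ for all $z\neq x,y$. If no clean vertex is related to anything, then any two clean vertices $x,y$ have this property. In both cases $e_x-e_y$ is an eigenvector of $\D$ with eigenvalue $-d(x,y)\in\{-1,-2\}$, a contradiction.

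So $N\to\infty$. If $r$ or $s$ were irrational, then $r$ and $-s$ would be algebraic conjugates, so $m_1=m_2$, and $\operatorname{tr}\D=0$ would give $r<s$. Therefore $r$ and $s$ are integers, and $s\geq3$.

\emph{Step 4: $k=1$.} Suppose that $k=2$. By Step 2, the row of any $x\in U$ has $O(1)$ nonzero entries in the columns of $U$. The other columns contain $O(N^2)=o(nN)$ nonzero entries in total. So some $x\in U$ has $(Z^2)_{xx}=o(N)$. As $Z_{xx}=s-2\geq1$, this contradicts \eqref{square}.

\emph{Step 5: the set $\bar T$.} Now each vertex of $T$ is adjacent to almost all vertices. Hence the off-diagonal entries of $Z$ lie in $\{0,1\}$ on $T\times T$ and in $\{0,\pm1\}$ on $T\times\bar T$. For distinct $y,y'\in\bar T$ we have
\[
d(y,y')\leq\ell(y)+\ell(y')\leq\ell(y)\ell(y').
\]
So $Z_{yy'}\leq0$, with equality only if both levels are $2$ and $d(y,y')=4$. By Lemma \ref{avg}, every row of $Z$ has $O(1)$ nonzero entries in the columns of $\bar T$. If $\bar T\neq\emptyset$, take an edge $xy$ with $x\in T$ and $y\in\bar T$. For $y'\in\bar T\setminus\{y\}$ with $Z_{yy'}=0$ we have $d(x,y')\geq3$, and so $Z_{xy'}\neq0$. Therefore $|\bar T|=O(1)$.

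Fix $y\in\bar T$ and put $T^\pm=\{x\in T:Z_{xy}=\pm1\}$. Almost all $z\in T$ have $d(y,z)=\ell(y)$ and no neighbour in $\bar T$. The vertex before such a $z$ on a shortest path from $y$ lies in $T^-$, so $T^-\neq\emptyset$. There are no edges between $T^+$ and $T^-$. For $x\in T^-$, equation \eqref{square} therefore gives
\[
-N+o(N)=(Z^2)_{xy}\geq|T^+|-|T^-|-O(1).
\]
A vertex $x\in T^+$ would likewise give $N+o(N)\leq|T^+|-|T^-|+O(1)$. So $T^+=\emptyset$.

\emph{Step 6: regularity.} For $x\in T$, let $a_x=O(N)$ be the number of vertices of $T$ at distance $2$ from $x$, and let $Y(x)=\{y\in\bar T:Z_{xy}=-1\}$. The diagonal of the identity
\begin{equation}\label{rankone}
M^2-NM=(\delta_0-r)\gamma\gamma^\top
\end{equation}
and the equation $\D\gamma=\delta_0\gamma$ give
\begin{align}
(\delta_0-r)\gamma_x^2&=c_1+3a_x-\sum_{y\in Y(x)}(2\ell(y)-1),\label{first}\\
(\delta_0+1)\gamma_x&=c_2+\sum_{z\in T,\ d(x,z)=2}\gamma_z-\sum_{y\in Y(x)}\gamma_y,\label{second}
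\end{align}
where $c_1,c_2$ do not depend on $x\in T$. Let $\gamma$ attain its maximum and minimum on $T$ at $x$ and $x'$, and put $\Delta=\gamma_x-\gamma_{x'}$. Since $\delta_0=(1+o(1))n$ and $r=o(n)$, subtraction yields
\[
(2+o(1))n\Delta=3(a_x-a_{x'})+O(1),\qquad(1+o(1))n\Delta=a_x-a_{x'}+O(1).
\]
Thus $\Delta=O(1/n)$. But $(\delta_0-r)\Delta^2$ is an integer by \eqref{rankone}, so $\Delta=0$.

Choose $x_0\in T$ with $Y(x_0)=\emptyset$. For each $x\in T$, equations \eqref{first} and \eqref{second} now give
\[
3(a_x-a_{x_0})=\sum_{y\in Y(x)}(2\ell(y)-1),\qquad a_x-a_{x_0}=\sum_{y\in Y(x)}\ell(y)+o(1).
\]
This forces $Y(x)=\emptyset$ and $a_x=a_{x_0}$. By Step 5 every $y\in\bar T$ lies in some $Y(x)$, so $\bar T=\emptyset$. The graph is thus regular of diameter two, and Lemma \ref{easy} gives a contradiction.
\end{proof}

\section{The Main Result}\label{sec5}
Until Theorem \ref{main}, we consider a sequence of transmission-regular graphs with three distance eigenvalues in which $r\neq0$, $r=O(1)$ and $s\to\infty$. Our aim is to show that the diameter is two. Put $m=m_2$ and $R=(\delta_0-r)/n$. In this section
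\[
P=NE_2=RJ-\D+rI,
\]
and we write $P_{xz}=\langle p_x,p_z\rangle$. The trace of $P$, the identity $P^2=NP$ and Proposition \ref{cubic} give
\begin{equation}\label{frame}
mN=n(R+r),\qquad\sum_zP_{xz}^2=N(R+r)=\frac{n(R+r)^2}{m},\qquad n=O(m^3).
\end{equation}

\begin{lemma}\label{diam}
Both $R$ and the diameter are bounded.
\end{lemma}
\begin{proof}
As $|P_{xz}|\leq R+r$, the diameter is at most $2R+r$. Suppose that $R\to\infty$, and put $t=\lfloor R/30\rfloor$. Call $z$ typical for $x$ if $|d(x,z)-R|<t/3$. By \eqref{frame}, only $O(n/m)$ vertices are not typical for a given $x$.

Let $x\in V$, and let $\rho$ be an integer with $0\leq\rho\leq13t$. Choose a maximal set $S$ of vertices at distance $2\rho+t$ from $x$ whose mutual distances exceed $2\rho$. If $z$ is typical for $x$, then a shortest path from $x$ to $z$ has a vertex at distance $2\rho+t$ from $x$, and this vertex is within distance $2\rho$ of some $y\in S$. So $d(y,z)\leq d(x,z)-t$, and $z$ is not typical for $y$. Hence $|S|=\Omega(m)$.

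Thus every ball of radius $3\rho+t$ contains $\Omega(m)$ disjoint balls of radius $\rho$. Using this for $\rho=0,t,4t,13t$ gives $n=\Omega(m^4)$, contrary to \eqref{frame}.
\end{proof}

It follows from \eqref{frame} that $m=\Theta(n/N)$, that $N=o(n)$, and that $R=k+o(1)$ for a positive integer $k$. Also $r$ is an integer. Indeed, the row sum $\delta_0$ is an integer, so otherwise $r$ and $-s$ would be conjugate, and the trace would give $s=r+2\delta_0/(n-1)=O(1)$. Since $r>-1$ and $r\neq0$, we have $r\geq1$. Consider the integral matrix
\[
Z=P+(k-R)J,\qquad Z_{xx}=k+r,\qquad Z_{xz}=k-d(x,z)\quad(x\neq z).
\]
By \eqref{frame}, each row of $Z$ has $O(N)$ nonzero entries. So its row sum $n(k-R)$ is $O(N)$, and
\begin{equation}\label{square2}
Z^2=NZ+\kappa J\qquad\text{with }\kappa=o(N).
\end{equation}
If $k=1$, then Lemma \ref{avg} shows that each row has $O(1)$ nonzero entries, contrary to the diagonal of \eqref{square2}. So $k\geq2$, and all valencies are $O(N)$. If $d(x,z)=k$, then some neighbour $y$ of $x$ has $Z_{yz}=1$. This holds for almost all $z$, so all valencies are $\Omega(m)$. In particular $m=O(N)$.

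The next lemma introduces coordinates on a positive fraction of any set of pairs of vertices. It resembles the Hoeffding decomposition and the decompositions studied in \cite{CH}.

\begin{lemma}\label{coord}
Let $\F$ be a nonempty set of ordered pairs of vertices. There is a subset $\F'$ of size $\Omega(|\F|)$ whose members can be encoded by distinct words $w$ of bounded length, with an intersection-closed family $\A$ of agreement sets, in such a way that the following hold.
\begin{itemize}
\item[\emph{(1)}] There are positive semidefinite integral $2\times2$ matrices $W_A$, for $A\in\A$, such that any $(x,y),(x',y')\in\F'$ with agreement set $B$ satisfy
\[
\begin{pmatrix}Z_{xx'}&Z_{xy'}\\Z_{yx'}&Z_{yy'}\end{pmatrix}=G_B:=\sum_{A\in\A,\ A\subseteq B}W_A.
\]
\item[\emph{(2)}] There are $X,Y\in\A$ such that $x=x'$ if and only if $X\subseteq B$, and $y=y'$ if and only if $Y\subseteq B$. The first row of $W_A$ is zero unless $A\subseteq X$, and the second row is zero unless $A\subseteq Y$.
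\item[\emph{(3)}] If $W_A\neq0$, then the restriction $w_A$ of $w$ to $A$ takes $O(m)$ values on $\F'$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $Z_{xz}=\langle(p_x,1),(p_z,k-R)\rangle$, so Theorem \ref{blocky} writes $Z$ as a signed sum of $O(1)$ blocky matrices, with label maps $\alpha_i,\beta_i$. The labels of a vertex $x$ are $x$ itself and all $\alpha_i(x)$ and $\beta_i(x)$. For $(x,y)\in\F$, list the labels of $x$ and then those of $y$. Passing to a positive fraction of $\F$, we may assume that all lists have the same pattern of repetitions. Deleting repetitions turns the lists into words of a bounded length $T$.

Colour the labels at random with $T$ colours, and keep the words whose $i$-th label has colour $i$ for every $i$. For some colouring a fraction $T^{-T}$ remains. Equal labels in two remaining words occupy the same position. Hence the matrix on the left in (1) is a function $G_B$ of the agreement set $B$, and it is symmetric. Apply Lemma \ref{furedi}, with a large constant $L$, to obtain $\F'$ and $\A$. With $\mu$ the M\"obius function of $\A$, put $W_A=\sum_{B\subseteq A}\mu(B,A)G_B$. These matrices are integral, their entries are bounded independently of $L$, and they satisfy the formula in (1).

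To see that they are positive semidefinite, fix $w\in\F'$ and a unit vector $\xi\in\mathbb R^2$. For $B\in\A$, let $u_B$ be the average of $\xi_1p_x+\xi_2p_y$ over the sunflower given by Lemma \ref{furedi} for $w$ and $B$; for $B=[T]$ use $w$ alone. Independent random words from the sunflowers for $B$ and $B'$ have agreement set $B\cap B'$, except with probability at most $T/L$. So $\langle u_B,u_{B'}\rangle=\xi^\top G_{B\cap B'}\xi+O(1/L)+o(1)$, with an implied constant independent of $L$. M\"obius inversion in $B$ and in $B'$ gives
\[
0\leq\Big|\sum_{B\subseteq A}\mu(B,A)u_B\Big|^2=\xi^\top W_A\xi+O(1/L)+o(1).
\]
Only finitely many matrices can occur as $W_A$, so (1) holds if $L$ is large enough.

Let $X$ be the smallest member of $\A$ containing the positions of the labels of $x$. Then $x=x'$ if and only if $X\subseteq B$, and $G_B(1,1)=G_{B\cap X}(1,1)$. By uniqueness of M\"obius inversion, $W_A(1,1)=0$ unless $A\subseteq X$, and then the whole first row vanishes by semidefiniteness. Define $Y$ in the same way. This proves (2).

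Finally, the matrix $(Z_{xx'})$ indexed by $\F'$ has rank at most $\operatorname{rank}Z\leq m+1$. By (1) it is the sum over $A$ of $W_A(1,1)$ times the positive semidefinite matrix of the equivalence relation $w_A=w'_A$. So $w_A$ takes at most $m+1$ values if $W_A(1,1)>0$. The same holds if $W_A(2,2)>0$, and (3) follows.
\end{proof}

For $A\subseteq X$, the value $w_A$ depends only on $x$; we call $W_A(1,1)$ the \emph{weight} of $A$. If $|\F'|>n$, then neither vertex of a pair determines the other, so $X\cap Y$ is a proper subset of both $X$ and $Y$. We first apply the lemma to edges.

\begin{lemma}\label{blocks}
We have $m=\Theta(N)$ and $n=\Theta(N^2)$. There is a set $U$ of $\Omega(n)$ vertices, partitioned into cliques of size $\Omega(N)$, called blocks, and coloured with $O(N)$ colours, such that:
\begin{itemize}
\item[\emph{(1)}] the vertices of a block have distinct colours;
\item[\emph{(2)}] if $x,z\in U$ are distinct and have the same colour, then $d(x',z)>d(x,z)$ for all but at most $r+1$ vertices $x'$ in the block of $x$.
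\end{itemize}
\end{lemma}
\begin{proof}
Choose the same number $\Theta(m)$ of neighbours $y$ for every vertex $x$, and apply Lemma \ref{coord} to the resulting pairs $(x,y)$. There is a set $U_0$ of $\Omega(n)$ vertices, each of which is the first vertex of $\Omega(m)$ pairs in $\F'$.

Put $C=X\cap Y$. As $C\neq X,Y$, the diagonal entries of $G_C$ are at most $k-1$. Its off-diagonal entry is $\sum_AW_A(1,2)=Z_{xy}=k-1$. By semidefiniteness all four entries equal $k-1$. So $(1,-1)^\top$ is in the kernel of $G_C$, and hence of every $W_A$ with $A\subseteq C$.

Call $A\in\A$ \emph{private} if it has positive weight and $A\not\subseteq C$. The private sets have total weight $(k+r)-(k-1)=r+1\geq2$. Let $B\in\A$ be a proper subset of $X$, and take $(x,y),(x',y')\in\F'$ with agreement set $B$. Then $x'\neq x$, and $x'\neq y$ because $Z_{yx'}\leq k-1$. So the total weight of the private sets contained in $B$ is
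\[
Z_{xx'}-Z_{yx'}=d(y,x')-d(x,x')\leq1.
\]
The set $X$ itself has weight zero, since $w_X$ takes $\Omega(n)$ values and $m=o(n)$. Hence there are exactly $r+1$ private sets, each of weight one, and every member of $\A$ containing two of them contains $X$. Thus $x$ is determined by two coordinates $w_A$, each taking $O(m)$ values. This gives $n=O(m^2)$. Together with $n=\Theta(mN)$ and $m=O(N)$, it proves the first assertion.

The value $w_C$ is a function of $x$ and also a function of $y$. Each value taken on $U_0$ belongs to $\Omega(m)$ vertices $y$, so there are $O(N)$ such values. Vertices with the same value have $Z_{xx'}\geq k-1$, so they form a clique. Discarding the cliques with fewer than $\varepsilon N$ vertices, for a small constant $\varepsilon$, leaves $U$ and its blocks.

Colour $x$ by $w_A$, for one fixed private set $A$. Two distinct vertices of a block agree on no private set, as $Z_{xx'}\leq k-1$. This gives (1). It also shows that, in (2), at most $r+1$ vertices of the block of $x$ agree with $z$ on some private set. Every other vertex $x'$ of that block has $Z_{x'z}\leq Z_{xz}-1$.
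\end{proof}

\begin{lemma}\label{ktwo}
We have $k=2$.
\end{lemma}
\begin{proof}
Suppose that $k\geq3$. Then a ball of radius two has $O(N)$ vertices, so every vertex has neighbours in only $O(1)$ blocks. Call a neighbour $y$ of $x\in U$ \emph{light} if $y$ has at most $r+1$ neighbours in the block of $x$. Each vertex is a light neighbour of $O(1)$ vertices. So $\Omega(n)$ vertices of $U$ have $O(1)$ light neighbours, and $\Omega(N)$ of these have the same colour. They lie in distinct blocks. If $x,z$ are two of them, then by Lemma \ref{blocks}(2) every shortest path from $x$ to $z$ starts with a light neighbour of $x$.

Number the light neighbours of each of these vertices and apply Ramsey's theorem. We obtain vertices $x_1,\ldots,x_t$ with $t\to\infty$, neighbours $y_i$ of $x_i$, and an integer $a$ such that
\[
d(x_i,x_j)=a,\qquad d(y_i,x_j)=a-1\qquad(i<j).
\]
Here $a\geq2$, since the $x_j$ are distinct. A vertex equals $y_i$ for only $O(1)$ indices $i$, so we may assume that the $y_i$ are distinct too. Note that $d(y_i,y_j)\geq a-2$. Let $u$ be the average of the $p_{x_j}$ with $j>t/2$, and let $v$ be the average of the $p_{y_i}$ with $i\leq t/2$. With $h=k-a$ we get
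\[
|u|^2=h+o(1),\qquad\langle u,v\rangle=h+1+o(1),\qquad|v|^2\leq h+2+o(1).
\]
This contradicts the Cauchy--Schwarz inequality.
\end{proof}

So almost all pairs of vertices are at distance two. It remains to exclude all larger distances.

\begin{proposition}\label{diamtwo}
The diameter is two.
\end{proposition}
\begin{proof}
Suppose that some $Z_{xz}$ is negative. By \eqref{square2}, row $x$ or row $z$ has $\Omega(N)$ negative entries. The sum $\sum_y(Z_{xy}^2-Z_{xy})$ does not depend on $x$, and its nonzero off-diagonal terms come exactly from the negative entries. So every row has $\Theta(N)$ negative entries. Apply Lemma \ref{coord} to the $\Theta(N^3)$ pairs $(x,z)$ with $d(x,z)\geq3$. Let $U^+$ and $U^-$ be the sets of first and second vertices of the pairs in $\F'$. Both have size $\Theta(N^2)$.

\emph{Step 1: lines.} The matrix $G_{X\cap Y}$ has diagonal entries at most $1$ and off-diagonal entry at most $-1$. So it equals $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, and it has just one nonzero summand $W_{A_0}$. All other $W_A$ are diagonal. As before, $X$ has weight zero, and its proper subsets have weight at most one because $Z_{xx'}\leq1$ for $x\neq x'$. So exactly $r+2$ sets $A_0,\ldots,A_{r+1}$ have weight one.

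The fibres of the maps $w_{A_i}$ give $r+2$ partitions of $U^+$, each with $O(N)$ parts. We call these parts \emph{lines}, and write $K_i(x)$ for the line of the $i$-th partition through $x$. For distinct $x,x'\in U^+$, the entry $Z_{xx'}$ is the number of lines through both. So lines are cliques, of size $O(N)$, and two lines share at most one vertex. The same holds for $U^-$. The lines of index $0$ come in pairs $K_c^+\subseteq U^+$ and $K_c^-\subseteq U^-$, indexed by the values $c$ of $w_{A_0}$. For $x\in K_c^+$ and $z\in K_{c'}^-$, Lemma \ref{coord}(1) gives
\begin{equation}\label{cross}
d(x,z)=3\ \text{ if }c=c',\qquad d(x,z)=2\ \text{ if }c\neq c'.
\end{equation}

\emph{Step 2: two similar pairs.} To each $(x,z)\in\F'$ we attach the following sets.
\begin{itemize}
\item For $i\neq j$, the set $S^+_{ij}$ of lines of $U^+$ that meet both $K_i(x)$ and $K_j(x)$.
\item For $i\neq j$, the set $S^-_{ij}$ of lines of $U^-$ that meet both $K_i(z)$ and $K_j(z)$.
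\item For $i,j\geq1$, the set $S_{ij}$ of those $c$ for which $K_c^+$ meets $K_i(x)$ and $K_c^-$ meets $K_j(z)$.
\end{itemize}
Call the pair \emph{good} if all these sets, and all lines through $x$ or $z$, have size at least $\varepsilon N$. We claim that half of the pairs are good if the constant $\varepsilon>0$ is small enough.

Each vertex is in $O(N)$ pairs, so short lines spoil $O(\varepsilon N^3)$ pairs. For $i,j\geq1$, a pair is determined by $K_i(x)$, $K_j(z)$ and its own value $c$, which lies in $S_{ij}$. So small sets $S_{ij}$ spoil $O(\varepsilon N^3)$ pairs as well. Now fix $\xi>0$, and suppose that $|S_{ij}^+|<\varepsilon N$ for at least $\xi N^2$ vertices $x\in U^+$. As $r+2\geq3$, we can choose a third index $l$. For these $x$, the triangles $\{K_i(x),K_j(x),K_l(x)\}$ are edge-disjoint, and their union is a tripartite graph on $O(N)$ lines. Each triangle of this graph uses an edge $K_i(x)K_j(x)$, so there are only $O(\varepsilon N^3)$ triangles. If $\varepsilon$ is small in terms of $\xi$, this contradicts Lemma \ref{removal}. The sets $S_{ij}^-$ are treated in the same way, and the claim follows by taking $\xi$ small.

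Fix such an $\varepsilon$. For a good pair, the Cartesian product of all its sets has density at least a constant $\varepsilon'>0$ in a fixed product of sets of size $\Theta(N)$. Each value $c$ belongs to $O(N^2)$ pairs, so we can choose $\lceil2/\varepsilon'\rceil$ good pairs with distinct values $c$. By inclusion--exclusion, two of their products meet in a set of density $\Omega(1)$. We obtain good pairs $(x_1,z_1)$ and $(x_2,z_2)$, with distinct values $c$, such that each set of the first pair shares $\Omega(N)$ elements with the corresponding set of the second.

\emph{Step 3: distances to long lines.} Let $K$ be a line of size at least $\varepsilon N$, and let $y$ be any vertex. For disjoint pairs $\{v,v'\}\subseteq K$, the vectors $p_v-p_{v'}$ are orthogonal, of squared length $2(r+1)$, and $\langle p_v-p_{v'},p_y\rangle=Z_{vy}-Z_{v'y}$ is an integer. By Bessel's inequality, $Z_{vy}$ takes a single value $f_K(y)$ for all but $O(1)$ vertices $v\in K$. If $p_K$ is the average of the $p_v$ over $K$, then $\langle p_K,p_y\rangle=f_K(y)+o(1)$.

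Let $(x,z)$ be good, and let $K,K'$ be distinct lines through $x$. A vertex of $K\setminus\{x\}$ has $Z_{vv'}\neq0$ for at most $r+2$ vertices $v'\in K'$. So $\langle p_K,p_{K'}\rangle=o(1)$, while $|p_K|^2$ and $\langle p_x,p_K\rangle$ are $1+o(1)$. As $|p_x|^2=r+2+o(1)$, we get $|p_x-\sum_ip_{K_i(x)}|=o(1)$, and likewise for $z$. By \eqref{cross}, also $|p_{K_0(x)}+p_{K_0(z)}|=o(1)$. Taking inner products with $p_y$ and comparing integers, we find
\begin{equation}\label{expand}
Z_{xy}=\sum_if_{K_i(x)}(y),\qquad Z_{zy}=\sum_if_{K_i(z)}(y),\qquad f_{K_0(z)}(y)=-f_{K_0(x)}(y).
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{cross}, $x_1$ and $z_2$ have a common neighbour $y$. By \eqref{expand}, there are lines $K=K_i(x_1)$ and $K'=K_j(z_2)$ with $f_K(y)\geq1$ and $f_{K'}(y)\geq1$. So $y$ is adjacent to all but $O(1)$ vertices of $K\cup K'$.

Suppose that $i,j\geq1$. The sets $S_{ij}$ of our two pairs share $\Omega(N)$ values $c$. Each of them gives a vertex in $K\cap K_c^+$ and a vertex in $K'\cap K_c^-$, and these two vertices are at distance three. Different values give different vertices, so for some $c$ both are adjacent to $y$. This is impossible.

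By symmetry we may now assume that $i=0$. By \eqref{expand}, all but $O(1)$ vertices of $K_0(z_1)$ are at distance at least three from $y$. Choose $l\neq0$ with $j\in\{0,l\}$. The sets $S^-_{0l}$ of our two pairs share $\Omega(N)$ lines, each of which meets both $K_0(z_1)$ and $K'$. Every vertex is on only $r+2$ lines. So one of these lines contains both a vertex at distance at least three from $y$ and a neighbour of $y$. This is impossible too, since lines are cliques.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every real number $b$ there is an integer $n_0$ with the following property. Let $\Gamma$ be a connected graph on at least $n_0$ vertices with exactly three distinct distance eigenvalues $\delta_0>\delta_1>\delta_2$.
\begin{itemize}
\item[\emph{(1)}] If $\delta_2\geq-b$, then $\Gamma$ is complete bipartite, regular complete multipartite, or the complement of a Steiner graph or of a Latin square graph.
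\item[\emph{(2)}] If $\Gamma$ is transmission-regular, $\delta_1\leq b$ and $\delta_1\neq0$, then $\Gamma$ is regular complete multipartite, a Steiner graph or a Latin square graph.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that infinitely many graphs as in (2) are not strongly regular. A transmission-regular complete bipartite graph is strongly regular, so Proposition \ref{smallest} shows that $s\to\infty$ along these graphs. By Proposition \ref{diamtwo}, infinitely many of them have diameter two. Being transmission-regular they are then regular, contrary to Lemma \ref{easy}.

By this and Proposition \ref{smallest}, we may assume in both cases that $\Gamma$ is strongly regular. Its adjacency eigenvalues on $\mathbf j^\perp$ are $-2-\delta_1$ and $-2-\delta_2$. In case (2), apply Theorem \ref{neumaier} to $\Gamma$. In case (1), either $\Gamma$ is complete multipartite, or its complement is connected and has smallest eigenvalue $1+\delta_2\geq1-b$. That complement is not complete multipartite, because $\Gamma$ is connected. So Theorem \ref{neumaier} applies again.
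\end{proof}

Part (1) and Seidel's classification \cite{S} of the strongly regular graphs with smallest eigenvalue $-2$ give the following answer to \cite[Problem 6.2]{KHI}.

\begin{corollary}
All but finitely many connected graphs with exactly three distinct distance eigenvalues and $\delta_2=-3$ are complements of the line graphs of $K_v$ or $K_{v,v}$.
\end{corollary}

\section{Open Problems}\label{sec6}
Our arguments leave the following questions unanswered.

\begin{problem}
Does Theorem \ref{main}(2) hold without transmission-regularity?
\end{problem}

\begin{problem}
Can $n_0$ be taken polynomial in $b$, as it can for strongly regular graphs? Our proof gives no explicit value.
\end{problem}

\begin{problem}
Is there an absolute bound on the diameter of a graph with three distinct distance eigenvalues, none of which is zero?
\end{problem}

\begin{problem}
Can the bound in Proposition \ref{cubic} be made quadratic in $t$? Can $3^k$ in Proposition \ref{inertia} be replaced by $2^k$, with equality only for the $k$-cube?
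\end{problem}

\end{document}
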